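\documentclass[preprint,11pt]{elsarticle}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\dt}{\bar\partial_t}
\newcommand{\HH}{\mathcal H_h}
\newcommand{\EE}{\mathcal E_h}
\newcommand{\Sh}{\mathcal S_h}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newdefinition{remark}{Remark}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Monotone schemes for Biot's model in two and three dimensions: an obstruction and a remedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stabilized P1-P1 and MINI discretizations of Biot's model are monotone in one dimension, and experiments have suggested that they remain so in two and three. In this work, we prove that they do not, and that no stable modification of the flow equation with a fixed finite stencil can make them monotone. We then propose a sparse linear scheme that avoids this obstruction by keeping the variable $(\lambda+2\mu)\ddiv\bm u-\alpha p$ discretely harmonic. On unstructured meshes with the usual angle condition, it satisfies the maximum principles of the continuous model exactly, for every time step and permeability. It is monotone for the Terzaghi and the Barry \& Mercer problems. With clamped and traction boundaries, where the model itself is not monotone, its interior over- and undershoots in a time step vanish under refinement, uniformly in the permeability and the step size. The scheme is stable and first-order accurate, and its fixed-stress iteration contracts, with constants independent of the physical and discretization parameters.
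\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Biot's equations \cite{biot} describe how a porous solid and the fluid that fills it act on each other. They are the standard model for soil consolidation, subsurface storage and the mechanics of soft tissue. In these applications the product of the hydraulic conductivity $K$ and the time step $\tau$ is often tiny, and the computed pore pressure then tends to develop oscillations that have no physical meaning \cite{vermeer,haga}.

Many remedies have been studied. Vermeer and Verruijt \cite{vermeer} derived a lower bound of the form $\tau K\ge Ch^2$, where $h$ is the mesh size. Inf-sup stable pairs \cite{murad} reduce the oscillations, but they do not remove them even in one dimension, because the cause is a lack of monotonicity \cite{rghz}. Aguilar et al.\ \cite{aguilar} and Rodrigo et al.\ \cite{rghz} added a mesh-dependent diffusion term to the flow equation, and mass lumping serves the same purpose in \cite{hrgz}. P\'e de la Riva et al.\ \cite{source} replaced that term by a multiple of the difference between the lumped and the consistent mass matrices. This also yields a convergent iterative coupling method, and a non-iterative version is analyzed in \cite{hgr}. The monotonicity proofs in this line of work are one-dimensional, including the recent one in \cite{asghar}. In two and three dimensions monotone behavior has been reported from computations, and \cite[Section~3]{source} points out that a theory is missing.

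Part of the difficulty is to decide what should be proved. In several dimensions the exact pressure can rise above its initial value, which is the Mandel--Cryer effect \cite{mandel,cryer}. The model does, however, have maximum principles \cite{rice,wang}. The variable $w=(\lambda+2\mu)\ddiv\bm u-\alpha p$ is harmonic, the fluid content solves a heat equation, and the pressure solves a heat equation whose only additional source is $\partial_tw$. In the benchmarks of Terzaghi \cite{terzaghi} and of Barry and Mercer \cite{barry}, the boundary conditions determine $w$, and the pressure depends monotonically on the data.

In this work, we first answer the question left open in \cite{source}, and the answer is negative. On every lattice triangulation in two or three dimensions, the stabilized P1-P1 and MINI schemes turn a nonnegative source into a pressure with negative values. The undershoot does not vanish under refinement with $\tau K=O(h^2)$. The same holds for every stable symmetric stabilization with a fixed finite stencil (Theorem~\ref{thm:obstruction}).

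We then construct a scheme in which $w$ is discretely harmonic, and prove that it has the following properties.
\begin{itemize}
\item It is unconditionally stable and first-order accurate, with constants independent of all physical parameters (Theorems~\ref{thm:stability} and~\ref{thm:error}).
\item It satisfies the maximum principles above exactly, for all the boundary conditions considered. It is monotone for both benchmarks, on unstructured meshes and with heterogeneous conductivity (Theorem~\ref{thm:dmp}).
\item With clamped and traction boundaries, the interior values of the pressure after a time step stay within the range of the exact ones, up to a quantity that tends to zero with $h$ uniformly in $\tau K$ (Theorem~\ref{thm:overshoot}).
\item Its fixed-stress iteration, with the classical parameter, contracts at a uniform rate (Theorem~\ref{thm:iteration}).
\end{itemize}
To our knowledge, no earlier scheme has been shown to satisfy these maximum principles with clamped or traction boundaries in more than one dimension. The main difficulty is that imposing harmonicity destroys the symmetry of the pressure Schur complement. Coercivity survives because the constrained modulus is at most three times the drained bulk modulus.

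Several ingredients come from earlier work. Discrete harmonic spaces were used by Glowinski and Pironneau \cite{gp1,gp2} for the biharmonic and Stokes problems. Our mechanics solver combines the total pressure formulation \cite{oyarzua,lmw} with the mass-difference stabilization of \cite{source}, which is a relative of the Stokes stabilization in \cite{dohrmann}. The fluid content appears as an unknown in \cite{feng}, and the vector Laplacian structure of elasticity is exploited in \cite{boon}. The fixed-stress method was analyzed in \cite{kim,mikelic}.

The paper is organized as follows. Section~\ref{sec:model} fixes the model and the notation, and Section~\ref{sec:obstruction} proves the obstruction. The new scheme is introduced and shown to be stable in Section~\ref{sec:stab}, and its error is estimated in Section~\ref{sec:error}. Section~\ref{sec:osc} contains the results on oscillations, and Section~\ref{sec:iter} treats the iterative coupling. Section~\ref{sec:conclusions} gives the conclusions and says what remains open.

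\section{Biot's model: Mathematical model and discretization}\label{sec:model}

\subsection{Mathematical model}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope. On $\Omega\times(0,T_f]$ we consider
\[
-\ddiv\big(2\mu\varepsilon(\bm u)+(\lambda\ddiv\bm u-\alpha p)I\big)=\bm 0,\qquad
\partial_t\zeta-\ddiv(K\nabla p)=g,\qquad \zeta=\beta^{-1}p+\alpha\ddiv\bm u .
\]
Here $\bm u$ is the displacement, $\varepsilon(\bm u)$ its symmetric gradient, $p$ the pressure and $\zeta$ the fluid content. The parameters $\mu,\alpha>0$, $\lambda\ge0$ and $\beta\in(0,\infty]$ are constant. The conductivity $K$ is a scalar function that lies between two positive constants. Static body forces are absorbed in the reference state.

The boundary is divided into four parts. Each is a finite, possibly empty, union of flat polytopal pieces:
\begin{itemize}
\item $\Gamma_c$ is clamped;
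\item $\Gamma_t$ carries a traction $\bm t$;
\item $\Gamma_r$ is a roller, with zero normal displacement and zero shear stress;
\item $\Gamma_n$ has zero tangential displacement and carries a uniform normal stress $\ell(t)$.
\end{itemize}
We put $\ell=0$ if $\Gamma_n=\emptyset$, and write $\Gamma_*$ for the closure of $\Gamma_c\cup\Gamma_t\cup\Gamma_n$. The pressure vanishes on a nonempty part $\Gamma_d$ of the same kind, and the rest of the boundary is impermeable. The Barry \& Mercer problem has $\Gamma_n=\Gamma_d=\partial\Omega$. Terzaghi's column is obtained with $\Gamma_n=\Gamma_d$ on top and $\Gamma_r$ elsewhere.

Let $\bm V\subset H^1(\Omega)^d$ and $Q\subset H^1(\Omega)$ be the subspaces defined by the essential conditions. We assume that $\bm V$ contains no nonzero rigid motion and that $\Gamma_t\cup\Gamma_n\neq\emptyset$. Confined bodies are treated in Remark~\ref{rem:confined}. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and set
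\[
a(\bm u,\bm v)=2\mu(\varepsilon(\bm u),\varepsilon(\bm v))+\lambda(\ddiv\bm u,\ddiv\bm v),\qquad a_p(p,q)=(K\nabla p,\nabla q).
\]
The variational problem is
\begin{align}
a(\bm u,\bm v)-\alpha(p,\ddiv\bm v)&=F(\bm v):=\int_{\Gamma_t}\bm t\cdot\bm v+\ell\int_{\Gamma_n}\bm v\cdot\bm n, &&\forall\,\bm v\in\bm V,\label{eq:mech}\\
(\partial_t\zeta,q)+a_p(p,q)&=(g,q),&&\forall\,q\in Q.\label{eq:flow}
\end{align}
Throughout the paper,
\[
\kappa=\lambda+2\mu,\quad \kappa_d=\lambda+\frac{2\mu}d,\quad c=\frac1\beta+\frac{\alpha^2}\kappa,\quad
w=\kappa\ddiv\bm u-\alpha p,\quad \xi=\alpha p-\lambda\ddiv\bm u .
\]
Note that $1\le\kappa/\kappa_d\le d$. Testing \eqref{eq:mech} with $\nabla\varphi$, $\varphi\in C_c^\infty(\Omega)$, gives $\Delta w=0$. Since $\zeta=cp+(\alpha/\kappa)w$, it follows that
\begin{equation}\label{eq:structure}
c\,\partial_tp-\ddiv(K\nabla p)=g-\frac\alpha\kappa\partial_tw,\qquad
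\partial_t\zeta-\frac Kc\Delta\zeta=g\quad\text{if $K$ is constant}.
\end{equation}

If $\bm u\in H^2(\Omega)^d$ and $p\in H^1(\Omega)$, then $w$ also satisfies
\begin{equation}\label{eq:wbc}
w=\ell\ \text{ on }\Gamma_n,\qquad(\nabla w,\nabla\varphi)=0\quad\text{for all Lipschitz $\varphi$ that vanish on $\Gamma_*$}.
\end{equation}
Indeed, on $\Gamma_n$ we have $\ddiv\bm u=\partial_n(\bm u\cdot\bm n)$, so $w$ is the normal stress there. Next, the skew matrix $W=\nabla\bm u-\nabla\bm u^T$ satisfies $\nabla w=-\mu\ddiv W$ in $\Omega$ and $W\bm n=\bm 0$ on $\Gamma_r$. Integration by parts gives the second identity for smooth $\varphi$ vanishing near $\Gamma_*$, and the general case follows by density.

\subsection{Discretization}

Let $\mathcal T_h$ be a shape-regular family of simplicial meshes that resolve the boundary parts. We denote by $Q_h$ the space of all continuous piecewise linear functions, with nodes $x_i$, nodal basis $\chi_i$ and interpolant $I_h$, and we set $Q_h^D=Q_h\cap Q$. The displacement space $\bm V_h\subset\bm V$ is the P1 space or the MINI space. In time we use $t_n=n\tau$ and $\dt q^n=(q^n-q^{n-1})/\tau$. Unless stated otherwise, $C$ depends only on the geometry and the shape regularity, and $h$ is assumed small in terms of these.

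With $m_i=(1,\chi_i)$, the lumped product and the stabilization of \cite{source} are
\[
(p,q)_0=\sum_im_ip_iq_i,\qquad Z(p,q)=(p,q)_0-(p,q).
\]
On $Q_h$ we have $\|q\|\le\|q\|_0\le C\|q\|$, and $Z(q,q)$ is equivalent to $\sum_Th_T^2\|\nabla q\|^2_{L^2(T)}$ \cite[Section~3]{source}. Define $\Pi_h:L^2(\Omega)\to Q_h$ by $(\Pi_hz,q)_0=(z,q)$ for all $q\in Q_h$. The nodal values of $\Pi_hz$ are local averages of $z$. Moreover, $\|\Pi_hz\|_0\le\|z\|$ and $\|z-\Pi_hz\|\le Ch\|\nabla z\|$.

We use the weak inf-sup condition
\begin{equation}\label{eq:infsup}
\sup_{\bm v\in\bm V_h}\frac{(q,\ddiv\bm v)^2}{\|\varepsilon(\bm v)\|^2}+Z(q,q)\ge\eta^2\|q\|_0^2,\qquad\forall\,q\in Q_h,
\end{equation}
where $\eta\in(0,1]$ depends only on the geometry and the shape regularity. For $q$ with zero mean this is Verf\"urth's inequality \cite{verfurth}; see also \cite{rghz}. The mean of $q$ is then controlled by testing with the interpolant of one fixed smooth field in $\bm V$ that has nonzero flux through $\Gamma_t\cup\Gamma_n$.

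\section{On the monotonicity of locally stabilized schemes}\label{sec:obstruction}

A \emph{lattice triangulation} $\mathcal T$ is a linear image of the Kuhn triangulation of $\mathbb R^d$, in which every unit cube is cut into $d!$ simplices around its main diagonal. In the plane this includes the uniform right-angled and equilateral meshes. We normalize the lattice cell to have volume one.

Suppose that, in a fixed ball $B\Subset\Omega$ centered at $x_0$, the mesh $\mathcal T_h$ coincides with $x_0+h\mathcal T$. Starting from rest and without loads, one time step of a stabilized scheme reads: find $(\bm u_h,p_h)\in\bm V_h\times Q_h^D$ such that
\begin{equation}\label{eq:old}
a(\bm u_h,\bm v)=\alpha(p_h,\ddiv\bm v),\qquad\alpha(\ddiv\bm u_h,q)+c_h(p_h,q)=(G_h,q),
\end{equation}
for all $(\bm v,q)\in\bm V_h\times Q_h^D$. The form $c_h$ collects storage, diffusion and stabilization. We take the source
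\[
(G_h,q)=h^d\int q(x_0+hy)\,dG(y),
\]
where $G\ge0$ is any nonzero, finite, compactly supported measure. Examples are a point source and a bump of height one and width $h$. We assume the following.
\begin{itemize}
\item[(L1)] The form $c_h$ is symmetric and positive semidefinite. For $x_i\in B$ and all $j$, we have $c_h(\chi_j,\chi_i)=h^d\gamma_h((x_j-x_i)/h)$, where the stencils $\gamma_h$ are uniformly bounded and supported in a fixed finite set.
\item[(L2)] There is $c_*>0$, independent of $h$, such that for all $q\in Q_h^D$
\[
c_h(q,q)+\alpha^2\sup_{\bm v\in\bm V_h}\frac{(q,\ddiv\bm v)^2}{a(\bm v,\bm v)}\ge c_*\|q\|^2 .
\]
\end{itemize}
The scheme of \cite{source} has $c_h(p,q)=\beta^{-1}(p,q)+LZ(p,q)+\tau K(\nabla p,\nabla q)$. For constant $K$, it satisfies (L1) for every fixed $L\ge0$ whenever $\tau K=O(h^2)$. It satisfies (L2) if $\beta<\infty$, and by \eqref{eq:infsup} also if $L>0$. The same is true of the schemes in \cite{aguilar,rghz}. In this section, constants may depend on all the fixed data.

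\begin{theorem}\label{thm:obstruction}
Let $d\in\{2,3\}$, let $\bm V_h$ be the P1 or the MINI space, and assume {\rm(L1)} and {\rm(L2)}. Then the solution of \eqref{eq:old} satisfies $\|p_h\|\le Ch^{d/2}$ and
\[
\limsup_{h\to0}\ \min_{\overline B}p_h<0 .
\]
\end{theorem}

On quasi-uniform meshes the first bound gives $|p_h|\le C$, so the undershoot is at least a fixed fraction of the peak. The theorem does not say how large this fraction is, and it may be too small to be seen in a plot. The undershoot is spurious. Indeed, on a box with the Barry \& Mercer conditions, $\bm u=(\alpha/\kappa)\nabla\Delta^{-1}p$ solves \eqref{eq:mech}, where $\Delta$ is the Dirichlet Laplacian. Thus $w=0$, and the exact pressure is nonnegative by \eqref{eq:structure}. The theorem also shows that no condition $\tau K\ge Ch^2$ guarantees monotonicity of these schemes.

The proof rests on the Fourier symbol of the Schur complement. For $k\in\mathbb R^d$, let $v_k$ be the piecewise linear interpolant of $e^{\mathrm ik\cdot y}$ on $\mathcal T$. With $\langle\cdot\rangle$ denoting the mean over a lattice cell, define
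\[
J_{mn}(k)=\langle\partial_mv_k\,\partial_n\bar v_k\rangle,\qquad \mathrm i\,b_m(k)=\langle\bar v_k\,\partial_mv_k\rangle,\qquad A(k)=\mu(\tr J)I+(\lambda+\mu)J .
\]
Integration by parts shows that $J$ is real and symmetric and that $b$ is real. Both are trigonometric polynomials, $J$ is even, and $b$ is odd. The matrix $A(k)$ is the symbol of $a(\cdot,\cdot)$, and it is positive definite off the dual lattice. The symbol of the Schur complement is $\alpha^2s(k)$, where $s=b^TA^{-1}b$.

\begin{lemma}\label{lem:symbol}
As $k\to0$, we have $s(k)=\kappa^{-1}+s_2(k)+O(|k|^4)$, where $s_2$ is homogeneous of degree two and is not a polynomial. In particular, $s$ is not of class $C^2$ near the origin.
\end{lemma}
\begin{proof}
Since linear functions are interpolated exactly, $b=k+b_3+O(|k|^5)$ and $J=kk^T+J_4+O(|k|^6)$, where subscripts indicate homogeneous polynomials of that degree. Accordingly, $A=A_2+A_4+O(|k|^6)$, with $A_2k=\kappa|k|^2k$. Expanding $A^{-1}$ gives the stated form, with
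\[
s_2(k)=\frac{2\,k\cdot b_3}{\kappa|k|^2}-\frac{\mu|k|^2\tr J_4+(\lambda+\mu)\,k^TJ_4k}{\kappa^2|k|^4}.
\]
If $s_2$ were a polynomial, then $|k|^2$ would divide $k^TJ_4(k)k$. We show that it does not.

Let $d=2$, and let $e_1,e_2,e_3$ be the edge vectors of $\mathcal T$, oriented so that their sum is zero. The matrices $e_le_l^T$ form a basis of the symmetric matrices. Hence there are symmetric matrices $N_l$ with $xx^T=\sum_l(x\cdot e_l)^2N_l$ for all $x$. Applying this to the real and imaginary parts of $\nabla v_k$ on each triangle, we obtain
\[
J(k)=\sum_l(2-2\cos(k\cdot e_l))N_l,\qquad J_4(k)=-\frac1{12}\sum_l(k\cdot e_l)^4N_l .
\]
Take the complex vector $k_0=(1,\mathrm i)$, for which $k_0\cdot k_0=0$. Put $z_l=k_0\cdot e_l\ne0$ and $n_l=k_0^TN_lk_0$. Then
\[
\sum_ln_l(x\cdot e_l)^2=(x\cdot k_0)^2,\qquad\forall\,x\in\mathbb C^2 .
\]
Differentiating at $x=k_0$ gives $\sum_ln_lz_le_l=0$. Thus $n_lz_l=\nu_0$ does not depend on $l$, and $\nu_0\neq0$ because the $n_l$ do not all vanish. Since $z_1+z_2+z_3=0$,
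\[
k_0^TJ_4(k_0)k_0=-\frac{\nu_0}{12}\big(z_1^3+z_2^3+z_3^3\big)=-\frac{\nu_0}4z_1z_2z_3\ne0 .
\]
So $|k|^2$ is not a factor.

Let $d=3$, and let $f$ be the image of a coordinate vector under the map that defines $\mathcal T$. Each simplex projects along $f$ onto a triangle of a lattice triangulation of the plane $f^\perp$. For $k\in f^\perp$, the function $v_k$ is constant along $f$ and equals the planar interpolant. The restriction of $k^TJ_4k$ to $f^\perp$ is therefore the polynomial just considered, up to the scale of the lattice, and it is not divisible by $|k|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
The bubbles of the MINI space are $a$-orthogonal to the P1 space. Eliminating them adds an elementwise semidefinite form to $c_h$ and preserves (L1) and (L2). It therefore suffices to consider P1 displacements.

Set $p^h(y)=p_h(x_0+hy)$ and $\bm u^h(y)=h^{-1}\bm u_h(x_0+hy)$. By (L2), on the rescaled domain,
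\[
c_*\|p^h\|^2\le\int p^h\,dG\le C\|p^h\| .
\]
This proves $\|p_h\|\le Ch^{d/2}$. By Korn's inequality, $\nabla\bm u^h$ is bounded in $L^2$ as well.

Suppose that the second assertion fails. Along a subsequence, $\gamma_h\to\gamma$, and $p^h$ and $\nabla\bm u^h$ converge on each simplex of $\mathcal T$ to limits $p\ge0$ and $\nabla\bm u$ in $L^2(\mathbb R^d)$. These limits satisfy the rescaled equations at every lattice point. We now take Fourier series. The stencils acting on $\bm u$ involve only differences of its nodal values, and these differences are square summable. Thus, for almost every $k$,
\[
A\hat{\bm u}+\mathrm i\alpha\,b\,\hat p=0,\qquad\mathrm i\alpha\,b\cdot\hat{\bm u}+\hat\gamma\,\hat p=\hat G,\qquad\text{so that}\qquad(\hat\gamma+\alpha^2s)\,\hat p=\hat G .
\]
Here $\hat\gamma$ and $\hat G$ are trigonometric polynomials, $\hat\gamma$ is real and even, and $\hat G(0)>0$. Testing $c_h$ with the interpolant of a smooth function supported in $B$ shows that $\hat\gamma(0)\ge0$. By Lemma~\ref{lem:symbol}, $\hat p$ is bounded near the origin.

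What follows is a classical argument for characteristic functions \cite[Chapter~XV]{feller}. The sum $\sum_yp(y)e^{-\epsilon|y|^2}$ is an average of $\hat p$ against a periodized Gaussian, which tends to zero uniformly away from the origin. This sum therefore stays bounded as $\epsilon\to0$. Since $p\ge0$, the nodal values of $p$ are summable, and $\hat p$ is continuous. Lemma~\ref{lem:symbol} then gives $\hat p(0)>0$ and
\[
\sum_yp(y)\big(1-\cos(k\cdot y)\big)=\hat p(0)-\operatorname{Re}\hat p(k)=O(|k|^2).
\]
By Fatou's lemma, $\sum_y|y|^2p(y)<\infty$, so $\hat p$ is of class $C^2$. Hence $\alpha^2s=\hat G/\hat p-\hat\gamma$ is of class $C^2$ near the origin, which contradicts Lemma~\ref{lem:symbol}.
\end{proof}

\section{On the stability of the proposed method}\label{sec:stab}

The singularity in Lemma~\ref{lem:symbol} comes from the inverse of the discrete elasticity operator, so a local term cannot cancel it. We remove it by imposing the discrete form of \eqref{eq:wbc}. Let $\Phi_h=\{\varphi\in Q_h:\varphi=0\text{ on }\Gamma_*\}$ and
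\[
\HH=\{z\in Q_h:\ z=0\text{ on }\Gamma_n,\ \ (\nabla z,\nabla\varphi)=0\ \ \forall\,\varphi\in\Phi_h\}.
\]

Given $p_h\in Q_h$ and the loads, we define the \emph{mechanical response} $(\bm u_h,\theta_h,w_h)\in\bm V_h\times Q_h\times(\ell+\HH)$ as follows. With $\xi_h=\alpha p_h-\lambda\theta_h$,
\begin{align}
2\mu(\varepsilon(\bm u_h),\varepsilon(\bm v))-(\xi_h,\ddiv\bm v)&=F(\bm v),&&\forall\,\bm v\in\bm V_h,\label{eq:s1}\\
(\theta_h,q)_0-(\ddiv\bm u_h,q)-\tfrac1{2\mu}Z(\xi_h,q)&=0,&&\forall\,q\in Q_h,\label{eq:s2}\\
(w_h-\kappa\theta_h+\alpha p_h,z)_0&=0,&&\forall\,z\in\HH.\label{eq:s3}
\end{align}
The function $\theta_h$ approximates $\ddiv\bm u$. The discrete fluid content is $\zeta_h=cp_h+(\alpha/\kappa)w_h$.

The proposed scheme is: given $p_h^0\in Q_h^D$, find $p_h^n\in Q_h^D$, $n\ge1$, such that
\begin{equation}\label{eq:s4}
(\dt\zeta_h^n,q)_0+a_p(p_h^n,q)=(g^n,q),\qquad\forall\,q\in Q_h^D,
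\end{equation}
where $\zeta_h^n$ is obtained from $p_h^n$ and the loads at time $t_n$, and $g^n=g(t_n)\in L^2(\Omega)$.

\begin{remark}
No basis of $\HH$ is needed. With a multiplier $\psi_h\in\Phi_h$, equation \eqref{eq:s3} becomes
\[
(w_h,q)_0+(\nabla\psi_h,\nabla q)=(\kappa\theta_h-\alpha p_h,q)_0,\qquad(\nabla w_h,\nabla\varphi)=0,
\]
for all $q\in Q_h$ vanishing on $\Gamma_n$ and all $\varphi\in\Phi_h$, with $w_h=\ell$ on $\Gamma_n$. The matrix is the sparse mixed biharmonic matrix studied in \cite{gp1}. It depends only on the mesh and the boundary partition, so it can be factored once. For the same test functions $q$,
\[
(\zeta_h,q)_0=\frac1\beta(p_h,q)_0+\alpha(\ddiv\bm u_h,q)+\frac\alpha{2\mu}Z(\xi_h,q)-\frac\alpha\kappa(\nabla\psi_h,\nabla q).
\]
Thus \eqref{eq:s4} is the usual lumped flow equation with two added terms in conservation form. The last one is nonlocal, because $\psi_h$ solves an elliptic problem.
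\end{remark}

We now eliminate the mechanics. All adjoints and norms of operators on $Q_h$ refer to $(\cdot,\cdot)_0$. Equations \eqref{eq:s1}--\eqref{eq:s2} give $\theta_h=\Sigma_h\xi_h+\theta_F$, where $\theta_F$ depends only on the loads and $\Sigma_h$ is self-adjoint. The quantity $2\mu(\Sigma_hq,q)_0$ is the left-hand side of \eqref{eq:infsup}. Since $\|\ddiv\bm v\|^2\le d\|\varepsilon(\bm v)\|^2$ and $\|q\|^2+Z(q,q)=\|q\|_0^2$, we have
\begin{equation}\label{eq:Sigma}
\eta^2I\le2\mu\Sigma_h\le dI .
\end{equation}
Therefore the response is well defined, and $\theta_h=\alpha S_hp_h+(I+\lambda\Sigma_h)^{-1}\theta_F$ with $S_h=(\Sigma_h^{-1}+\lambda I)^{-1}$. From \eqref{eq:Sigma},
\begin{equation}\label{eq:S}
\eta^2I\le\kappa S_h\le\frac\kappa{\kappa_d}I\le3I,\qquad\big\|\kappa(I+\lambda\Sigma_h)^{-1}\big\|\le\frac{2\mu}{\eta^2}.
\end{equation}
Let $P_h$ be the orthogonal projection onto $\HH$. By \eqref{eq:s3}, the linear part of the affine map $p_h\mapsto\zeta_h$ is
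\[
\Sh=\frac1\beta I+\frac{\alpha^2}\kappa T_h,\qquad T_h=(I-P_h)+\kappa P_hS_h .
\]
The operator $T_h$ is in general not self-adjoint.

\begin{theorem}\label{thm:stability}
For all $q\in Q_h$,
\begin{equation}\label{eq:coercive}
(\Sh q,q)_0\ge\frac{\eta^2}2c\,\|q\|_0^2,\qquad\|\Sh q\|_0\le\sqrt{10}\,c\,\|q\|_0 .
\end{equation}
Hence \eqref{eq:s4} has a unique solution for every $\tau>0$. Moreover, if $e^j\in Q_h^D$ satisfies $(\Sh\dt e^j,q)_0+a_p(e^j,q)=(\rho^j,q)_0$ for all $q\in Q_h^D$ and $1\le j\le n$, then
\begin{equation}\label{eq:energy}
\frac{\eta^2c}2\,\tau\sum_{j=1}^n\|\dt e^j\|_0^2+a_p(e^n,e^n)\le a_p(e^0,e^0)+\frac2{\eta^2c}\,\tau\sum_{j=1}^n\|\rho^j\|_0^2 .
\end{equation}
\end{theorem}
\begin{proof}
Write $q=x+y$ with $x=P_hq$, and let $X=\kappa S_h$. Completing the square and using \eqref{eq:S},
\begin{align*}
(T_hq,q)_0&=\|y\|_0^2+(X(x+y),x)_0=\|y\|_0^2+\big(X(x+\tfrac12y),x+\tfrac12y\big)_0-\tfrac14(Xy,y)_0\\
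&\ge\eta^2\big(\|x\|_0^2+\tfrac14\|y\|_0^2\big)+\tfrac14\|y\|_0^2\ge\tfrac12\eta^2\|q\|_0^2 .
\end{align*}
Also, $\|T_hq\|_0^2=\|y\|_0^2+\|P_hXq\|_0^2\le10\|q\|_0^2$. This proves \eqref{eq:coercive}. For \eqref{eq:energy}, test with $q=2\tau\dt e^j$, use \eqref{eq:coercive} and Young's inequality, and sum over $j$.
\end{proof}

\section{On the convergence of the discretization}\label{sec:error}

For a pair $(\bm u,p)\in\bm V\times L^2(\Omega)$ that satisfies \eqref{eq:mech}, we introduce the approximation error
\[
\EE(\bm u,p)=\mu\inf_{\bm v\in\bm V_h}\|\varepsilon(\bm u-\bm v)\|+\|\xi-\Pi_h\xi\|+\inf_{z\in\ell+\HH}\|\Pi_hw-z\|_0 .
\]

\begin{lemma}\label{lem:response}
Let $(\tilde{\bm u},\tilde\theta,\tilde w)$ be the response to any $\tilde p\in Q_h$, with the same loads as $(\bm u,p)$. Then
\[
\mu\|\varepsilon(\bm u-\tilde{\bm u})\|+\|\Pi_hw-\tilde w\|_0\le C\big(\alpha\|\Pi_hp-\tilde p\|_0+\EE(\bm u,p)\big).
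\]
\end{lemma}
\begin{proof}
Put $\theta_I=\Pi_h\ddiv\bm u$ and $\xi_I=\Pi_h\xi=\alpha\Pi_hp-\lambda\theta_I$. Let $\bm u_I$ solve \eqref{eq:s1} with $\xi_I$ in place of $\xi_h$. C\'ea's lemma gives $\mu\|\varepsilon(\bm u-\bm u_I)\|\le C\EE$. Since $Z(\xi_I,q)=(\xi-\xi_I,q)$, the residual $\delta\in Q_h$ of $(\bm u_I,\theta_I,\xi_I)$ in \eqref{eq:s2} satisfies
\[
(\delta,q)_0=(\ddiv(\bm u-\bm u_I),q)-\tfrac1{2\mu}(\xi-\xi_I,q),\qquad\text{so that}\qquad\mu\|\delta\|_0\le C\EE .
\]
With $\tilde\xi=\alpha\tilde p-\lambda\tilde\theta$, we have $\theta_I-\tilde\theta=\Sigma_h(\xi_I-\tilde\xi)+\delta$. Equivalently,
\[
\theta_I-\tilde\theta=\alpha S_h(\Pi_hp-\tilde p)+(I+\lambda\Sigma_h)^{-1}\delta .
\]
By \eqref{eq:S}, $\kappa\|\theta_I-\tilde\theta\|_0$ is bounded by the right-hand side of the lemma. The same then holds for $\|\xi_I-\tilde\xi\|$ and, by \eqref{eq:s1}, for $\mu\|\varepsilon(\bm u_I-\tilde{\bm u})\|$. Finally, $\Pi_hw=\kappa\theta_I-\alpha\Pi_hp$, while $\tilde w$ is the orthogonal projection of $\kappa\tilde\theta-\alpha\tilde p$ onto $\ell+\HH$. Since this projection is nonexpansive, the bound for $\tilde w$ follows.
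\end{proof}

\begin{lemma}\label{lem:approx}
\begin{itemize}
\item[(a)] If $\bm u\in H^2(\Omega)^d$ and $w\in H^2(\Omega)$, then
$\EE(\bm u,p)\le Ch(\mu\|\bm u\|_{H^2}+\|\xi\|_{H^1}+\|w\|_{H^2})$.
\item[(b)] If $\Gamma_r=\Gamma_n=\emptyset$, then $\EE(\bm u,p)\to0$ as $h\to0$, with no regularity assumption.
\end{itemize}
\end{lemma}
\begin{proof}
The first two terms of $\EE$ are standard. For the third term in (a), let $z\in I_hw+\Phi_h$ satisfy $(\nabla z,\nabla\varphi)=0$ for all $\varphi\in\Phi_h$. By \eqref{eq:wbc}, $z\in\ell+\HH$ and $\|\nabla(z-I_hw)\|\le\|\nabla(w-I_hw)\|\le Ch\|w\|_{H^2}$. Poincar\'e's inequality on $\Phi_h$ completes the proof of (a).

For (b), this construction approximates any function that is harmonic near $\overline\Omega$. It remains to see that $w$ lies in the $L^2(\Omega)$ closure of such functions. Let $f\in L^2(\Omega)$ be orthogonal to all of them, and extend it by zero. Its Newtonian potential $\psi\in H^2_{\rm loc}(\mathbb R^d)$ vanishes outside $\overline\Omega$. As $\Omega$ is Lipschitz, $\psi\in H_0^2(\Omega)$. Hence $(f,w)=(\Delta\psi,w)=0$, because $w$ is harmonic.
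\end{proof}

Let $R_h:Q\to Q_h^D$ denote the $a_p$-orthogonal projection.

\begin{theorem}\label{thm:error}
Let $(\bm u,p)\in H^1(0,T_f;\bm V\times Q)$ solve \eqref{eq:mech}--\eqref{eq:flow}, with $\zeta\in H^2(0,T_f;L^2(\Omega))$ and $g\in C([0,T_f];L^2(\Omega))$. Take $p_h^0=R_hp(0)$. Then, for $t_n\le T_f$, the error $e^n=p_h^n-R_hp(t_n)$ satisfies
\[
\frac c{T_f}\|e^n\|^2+a_p(e^n,e^n)\le C\int_0^{T_f}\Big(c\|(\Pi_h-R_h)\partial_tp\|^2+\frac1\kappa\EE(\partial_t\bm u,\partial_tp)^2+\frac{\tau^2}c\|\partial_t^2\zeta\|^2\Big)dt .
\]
The errors in $\bm u_h^n$ and $w_h^n$ are bounded by Lemma~\ref{lem:response} with $\tilde p=p_h^n$. The constants are independent of $h$, $\tau$, $T_f$, $K$, $\lambda$, $\mu$, $\alpha$ and $\beta$.
\end{theorem}
\begin{proof}
Let $\tilde\zeta(t)$ be the discrete fluid content that corresponds to $R_hp(t)$ and the loads at time $t$. Then $\zeta_h^n-\tilde\zeta(t_n)=\Sh e^n$. Subtracting \eqref{eq:flow} from \eqref{eq:s4}, we obtain the equation of Theorem~\ref{thm:stability} with
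\[
\rho^n=\Pi_h\big(\partial_t\zeta(t_n)-\dt\zeta(t_n)\big)+\frac1\tau\int_{t_{n-1}}^{t_n}\partial_t(\Pi_h\zeta-\tilde\zeta)\,dt .
\]
The response is linear in the pressure and the loads together, so Lemma~\ref{lem:response} applies to time derivatives. It gives
\[
\|\partial_t(\Pi_h\zeta-\tilde\zeta)\|_0\le C\Big(c\|(\Pi_h-R_h)\partial_tp\|+\frac\alpha\kappa\EE(\partial_t\bm u,\partial_tp)\Big).
\]
The first part of $\rho^n$ has norm at most $\int_{t_{n-1}}^{t_n}\|\partial_t^2\zeta\|\,dt$. We conclude from \eqref{eq:energy}, using $\alpha^2/\kappa\le c$ and $\|e^n\|^2\le t_n\,\tau\sum_j\|\dt e^j\|^2$.
\end{proof}

In particular, if $K$ is constant and $\bm u$, $p$ and $w$ belong to $H^1(0,T_f;H^2)$, then by Lemma~\ref{lem:approx} the displacement and the pressure converge in $H^1$ with order $O(h+\tau)$. The bound involves $\lambda\ddiv\bm u$ only through the stresses $\xi$ and $w$, so the method does not lock.

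\begin{remark}
At some corners adjacent to $\Gamma_n$ or $\Gamma_r$, the function $w$ may be too singular for \eqref{eq:wbc} to hold. One can then count those faces as part of $\Gamma_t$ when defining $\Phi_h$ and $\HH$. The proofs above are unchanged. If this is done for all such faces, the last term of $\EE$ tends to zero by the argument of Lemma~\ref{lem:approx}(b).
\end{remark}

\section{On the absence of oscillations}\label{sec:osc}

In this section we assume the usual mesh condition for scalar diffusion:
\begin{equation}\label{eq:M}
a_{ij}:=-(\nabla\chi_i,\nabla\chi_j)\ge0\quad\text{and}\quad a_p(\chi_i,\chi_j)\le0,\qquad i\ne j .
\end{equation}
It holds on every non-obtuse mesh, for any $K$. For constant $K$ it is a condition of Delaunay type \cite{xz}. We write $(\Delta_hz)_i=m_i^{-1}\sum_{j\neq i}a_{ij}(z_j-z_i)$. For a set $\mathcal N$ of interior nodes, $\partial\mathcal N$ denotes the set of their neighbors outside $\mathcal N$.

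\subsection{Exact maximum principles}

\begin{theorem}\label{thm:dmp}
Assume \eqref{eq:M}. For all values of the parameters, the following statements hold, together with their analogues for minima.
\begin{itemize}
\item[(a)] The functions $w_h^n$ and $w_h^n-w_h^{n-1}$ attain their maxima over $\mathcal N\cup\partial\mathcal N$ on $\partial\mathcal N$, and their maxima over $\overline\Omega$ on $\Gamma_*$.
\item[(b)] If $K$ is constant and $g^1,\dots,g^n\le0$ on the elements that meet $\mathcal N$, then
\[
\max_{\mathcal N}\zeta_h^n\le\max\Big\{\max_{\mathcal N}\zeta_h^0,\ \max_{1\le j\le n}\max_{\partial\mathcal N}\zeta_h^j\Big\}.
\]
\item[(c)] For any $K$,
\[
\max_{\overline\Omega}p_h^n\le\max\Big\{0,\ \max_{\overline\Omega}p_h^{n-1}+\frac\tau c\esssup_\Omega g^n+\frac\alpha{\kappa c}\max_{\Gamma_*}\big(w_h^{n-1}-w_h^n\big)\Big\}.
\]
\item[(d)] If $\Gamma_c=\Gamma_t=\emptyset$, then $w_h^n=\ell(t_n)$. For any $K$, the pressure $p_h^n$ is then a nondecreasing function of $p_h^{n-1}$, of $g^n$ and of $\ell(t_{n-1})-\ell(t_n)$.
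\end{itemize}
\end{theorem}
\begin{proof}
By construction, $\Delta_hw_h^n=0$ at all nodes outside $\Gamma_*$. So (a) is the discrete maximum principle for $\Delta_h$. For constant $K$, equation \eqref{eq:s4} at an interior node therefore reads
\begin{equation}\label{eq:caloric}
\dt\zeta_h^j-\frac Kc\Delta_h\zeta_h^j=\Pi_hg^j .
\end{equation}
If $\zeta_h^j$ attains its maximum over $\mathcal N\cup\partial\mathcal N$ at a node of $\mathcal N$, then $\Delta_h\zeta_h^j\le0$ there, and so $\zeta_h^j\le\zeta_h^{j-1}$ there. Induction on $j$ gives (b).

If $p_h^n$ has a positive maximum at $x_i$, then $\chi_i\in Q_h^D$ and $a_p(p_h^n,\chi_i)\ge0$. Hence, at that node,
\[
c(p_h^n-p_h^{n-1})\le\tau\Pi_hg^n+\frac\alpha\kappa(w_h^{n-1}-w_h^n),
\]
and (c) follows from (a).

In case (d) we have $\HH\subset\Phi_h$, so $\HH=\{0\}$. The matrix of \eqref{eq:s4} is then $c$ times the lumped mass matrix plus $\tau$ times the stiffness matrix. This is a nonsingular M-matrix.
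\end{proof}

These are the bounds that \eqref{eq:structure} gives for smooth solutions of the model, with the same constants. The last term in (c) accounts for the Mandel--Cryer effect: without sources, the pressure can rise above its previous maximum only if $w_h$ drops somewhere on the boundary. By (d), a nonnegative source in the Barry \& Mercer problem produces a nonnegative pressure. If Terzaghi's column is at rest and a load $\ell<0$ is suddenly applied, then $0\le p_h^n\le\alpha|\ell|/(\kappa c)$ for all $n$. The upper bound is the exact undrained pressure.

\subsection{Over- and undershoots for general boundary conditions}

We now compare the discrete pressure with the exact one. In this subsection $K$ is constant, the meshes are quasi-uniform and satisfy \eqref{eq:M}, and $\omega\Subset\omega'\Subset\Omega$ are open sets. Constants, and the required smallness of $h$, may also depend on these sets and on the quasi-uniformity.

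We use the interior estimate of Schatz and Wahlbin \cite{sw}. Let $y\in H^1(\omega')$ be continuous, and let $y_h\in Q_h$ satisfy $(\nabla(y-y_h),\nabla\varphi)=0$ for all $\varphi\in Q_h$ supported in $\omega'$. Then
\begin{equation}\label{eq:SW}
\|y-y_h\|_{L^\infty(\omega)}\le C\Big(|\log h|\inf_{q\in Q_h}\|y-q\|_{L^\infty(\omega')}+\|y-y_h\|_{L^2(\omega')}\Big).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\epsilon\in(0,\infty]$, and let $v\in Q_h$ be nonnegative, with $\Delta_hv\ge v/\epsilon$ at the nodes in $\omega'$. Then $\sup_\omega v\le C\min\{1,\epsilon^{1/2}\}\|v\|$.
\end{lemma}
\begin{proof}
Let $\phi$ be a smooth cutoff function supported in $\omega'$. We multiply the inequality at $x_i$ by $m_i\phi_i^2v_i$, sum over $i$, and use the identity
\[
(v_i-v_j)(\phi_i^2v_i-\phi_j^2v_j)=(\phi_iv_i-\phi_jv_j)^2-v_iv_j(\phi_i-\phi_j)^2 .
\]
Since $a_{ij}\le Ch^{d-2}$, this gives
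\begin{equation}\label{eq:cacc}
\epsilon^{-1}\|I_h(\phi v)\|_0^2+\|\nabla I_h(\phi v)\|^2\le\sum_{i<j}a_{ij}v_iv_j(\phi_i-\phi_j)^2\le C\|v\|_{L^2(U)}^2
\end{equation}
for any fixed neighborhood $U\subset\Omega$ of the support of $\phi$. Choose $\omega\Subset\omega_1\Subset\omega_2\Subset\omega'$. Taking $\phi=1$ near $\overline\omega_2$, we get $\|v\|_{L^2(\omega_2)}\le C\min\{1,\epsilon^{1/2}\}\|v\|$.

Next, take $\phi=1$ near $\overline\omega_1$, with support in $\omega_2$. Let $z\in Q_h$ satisfy $\Delta_hz=0$ at the nodes in $\omega_1$ and $z=\phi v$ at all other nodes. The maximum principle gives $v\le z$ on $\omega$. By \eqref{eq:SW} with $y=0$, Poincar\'e's inequality, the Dirichlet principle and \eqref{eq:cacc},
\[
\sup_\omega z\le C\|z\|\le C\|\nabla z\|\le C\|\nabla I_h(\phi v)\|\le C\|v\|_{L^2(\omega_2)} .\qedhere
\]
\end{proof}

Oscillations are traditionally tested in a single time step. Put $\sigma=\tau K$ and $G=\zeta^0+\tau g^1\in L^2(\Omega)$, where $\zeta^0$ is the previous fluid content. Let $(\bm u_\sigma,p_\sigma)\in\bm V\times Q$ be the exact solution of the backward Euler step, that is, of \eqref{eq:mech} and
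\[
(\zeta_\sigma,q)+\sigma(\nabla p_\sigma,\nabla q)=(G,q),\qquad\forall\,q\in Q .
\]
Let $p_{\sigma,h}$ be the solution of \eqref{eq:s4} with $\zeta_h^0=\Pi_h\zeta^0$.

\begin{theorem}\label{thm:overshoot}
\begin{itemize}
\item[(a)] Let $p_h^0=0$, let the loads vanish, and let $g^j\ge0$ on $\omega'$ for all $j$. Then, for all $n$,
\[
\inf_\omega p_h^n\ge-\frac Cc\Big(t_n\,\tau\sum_{j=1}^n\|g^j\|^2\Big)^{1/2},
\]
with $C$ independent of $h$, $\tau$, $n$ and all physical parameters.
\item[(b)] Let $\Gamma_r=\Gamma_n=\emptyset$. Fix $\lambda,\mu,\alpha,\beta$, a traction $\bm t\in L^2(\Gamma_t)^d$, and a function $G\in L^2(\Omega)$ that is bounded on $\omega'$. Then, as $h\to0$, we have $\sup_{\sigma>0}\|p_{\sigma,h}-p_\sigma\|\to0$ and
\[
\sup_{\sigma>0}\Big(\sup_\omega p_{\sigma,h}-\sup_{\omega'}p_\sigma\Big)^+\to0,\qquad
\sup_{\sigma>0}\Big(\inf_{\omega'}p_\sigma-\inf_\omega p_{\sigma,h}\Big)^+\to0 .
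\]
\end{itemize}
\end{theorem}

Part (a) fails for the schemes of Section~\ref{sec:obstruction}. For a bump of height one and width $h$, it bounds the undershoot by $Ch^{d/2}$, whereas Theorem~\ref{thm:obstruction} gives an undershoot of order one. Part (b) allows discontinuous data and layers that the mesh does not resolve, and it excludes a Gibbs phenomenon in the interior.

\begin{proof}
Fix a smooth open set $\omega_1$ with $\omega\Subset\omega_1\Subset\omega'$.

(a) Let $D=(t_n\tau\sum_j\|g^j\|^2)^{1/2}$. Here $\zeta_h^j=\Sh p_h^j$, so Theorem~\ref{thm:stability} gives
\[
c\|p_h^n\|_0+\sum_j\|\zeta_h^j-\zeta_h^{j-1}\|_0\le CD .
\]
Define $v\in Q_h$ by $v_i=\max_{0\le j\le n}(-\zeta_h^j(x_i))$. Then $v\ge0$ and $\|v\|\le CD$. We claim that $\Delta_hv\ge0$ at each node $x_i\in\omega_1$. This is clear if $v_i=0$. Otherwise the maximum is attained at some $j\ge1$. Then $\dt\zeta_h^j\le0$ at $x_i$, and \eqref{eq:caloric} gives $\Delta_h(-\zeta_h^j)\ge0$ there. Since $v\ge-\zeta_h^j$ with equality at $x_i$, the claim follows.

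Lemma~\ref{lem:local} now yields $\zeta_h^n\ge-CD$ on $\omega$. By \eqref{eq:SW} and \eqref{eq:S}, we also have $|w_h^n|\le C\|w_h^n\|\le C\alpha\|p_h^n\|$ on $\omega$. The result follows from $cp_h^n=\zeta_h^n-(\alpha/\kappa)w_h^n$.

(b) It suffices to consider sequences $h\to0$ and $\sigma_h\to\sigma\in[0,\infty]$. Write $p_h=p_{\sigma_h,h}$. By the continuous inf-sup condition, the map $p\mapsto\zeta$ defined by \eqref{eq:mech} is affine on $L^2(\Omega)$, with a bounded and positive definite linear part. We can thus define $p_0$ by $\zeta_0=G$, and we set $p_\infty=0$. The corresponding harmonic variables are $w_0$ and $w_\infty$.

\emph{Step 1: convergence in $L^2(\Omega)$.} If $0<\sigma<\infty$, let $\tilde p_h=R_hp_\sigma$. If $\sigma=0$, choose $\tilde p_h\in Q_h^D$ with $\tilde p_h\to p_0$ in $L^2(\Omega)$ and $\sigma_h\|\nabla\tilde p_h\|^2\to0$. This is possible because $C_c^\infty(\Omega)$ is dense in $L^2(\Omega)$. In both cases $e=p_h-\tilde p_h$ satisfies
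\[
(\Sh e,q)_0+\sigma_h(\nabla e,\nabla q)=(\Pi_h\zeta_\sigma-\tilde\zeta_h,q)_0+(\sigma-\sigma_h)(\nabla\tilde p_h,\nabla q),\qquad\forall\,q\in Q_h^D,
\]
where $\tilde\zeta_h$ corresponds to $\tilde p_h$. Lemmas~\ref{lem:response} and~\ref{lem:approx}(b) give $\|\Pi_h\zeta_\sigma-\tilde\zeta_h\|_0\to0$. Also, $(\sigma-\sigma_h)^2\sigma_h^{-1}\|\nabla\tilde p_h\|^2\to0$. Testing with $e$ and using \eqref{eq:coercive}, we find $p_h\to p_\sigma$. If $\sigma=\infty$, testing the scheme with $p_h$ shows that $\sigma_h\|\nabla p_h\|^2$ is bounded, so again $p_h\to p_\sigma$.

Lemma~\ref{lem:response} then gives $w_h\to w_\sigma$. The same argument without discretization gives $p_{\sigma_h}\to p_\sigma$. This proves the first assertion of (b), and it implies
\[
M:=\esssup_{\omega'}p_\sigma\le\liminf_{h\to0}\ \sup_{\omega'}p_{\sigma_h}.
\]
The number $M$ is finite. For $\sigma>0$ this follows from interior regularity, and for $\sigma=0$ from $cp_0=G-(\alpha/\kappa)w_0$. It remains to prove that $\limsup_{h\to0}\sup_\omega p_h\le M$. The statement on infima then follows by changing signs.

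\emph{Step 2: the case $\sigma>0$.} Define $f_h\in Q_h^D$ by
\[
(f_h,q)=(\nabla p_h,\nabla q)=\sigma_h^{-1}(\Pi_hG-\zeta_h,q)_0,\qquad\forall\,q\in Q_h^D .
\]
These functions are bounded in $L^2(\Omega)$. Let $y^h\in Q$ solve $(\nabla y^h,\nabla q)=(f_h,q)$ for all $q\in Q$, so that $p_h=R_hy^h$. The family $\{y^h\}$ is precompact in $H^1(\Omega)$, and hence $\|y^h-p_h\|\to0$. It is also bounded in $H^2_{\rm loc}(\Omega)$, and hence in $C^{1/2}_{\rm loc}(\Omega)$. By \eqref{eq:SW}, $y^h-p_h\to0$ uniformly on $\omega$. By Step~1 and the Arzel\`a--Ascoli theorem, $y^h\to p_\sigma$ uniformly on $\omega$. Thus $\sup_\omega p_h\to\sup_\omega p_\sigma\le M$.

\emph{Step 3: the case $\sigma=0$.} At interior nodes the scheme reads
\[
p_h-\frac{\sigma_h}c\Delta_hp_h=\Pi_hp_0+\frac\alpha{\kappa c}(\Pi_hw_0-w_h).
\]
Since $w_0$ is harmonic and $w_h\to w_0$ in $L^2(\Omega)$, estimate \eqref{eq:SW} shows that the last term tends to zero uniformly on $\omega_1$. At the nodes in $\omega_1$, the right-hand side is therefore at most a number $M_h$ with $M_h\to M$.

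Let $v=I_h(p_h-M_h)^+$. At a node where $v>0$, condition \eqref{eq:M} gives $\Delta_hv\ge\Delta_hp_h$. At a node where $v=0$, it gives $\Delta_hv\ge0$. Hence $\Delta_hv\ge(c/\sigma_h)v$ at all nodes in $\omega_1$, and Lemma~\ref{lem:local} yields
\[
\sup_\omega p_h\le M_h+C(\sigma_h/c)^{1/2}\|v\|\longrightarrow M .\qedhere
\]
\end{proof}

\section{On the convergence of the iterative coupling method}\label{sec:iter}

The scheme can be solved by alternating between flow and mechanics. Let $L=\alpha^2/\kappa_d$ be the classical fixed-stress parameter \cite{kim}. At time $t_n$, start from $p_h^{n,0}=p_h^{n-1}$ and its response to the current loads. For $i\ge1$, proceed as follows.

\medskip\noindent{\bf Step 1:} Find $p_h^{n,i}\in Q_h^D$ such that, for all $q\in Q_h^D$,
\[
\Big(\frac1\beta+L\Big)(p_h^{n,i},q)_0+\tau a_p(p_h^{n,i},q)=\Big(\Big(L-\frac{\alpha^2}\kappa\Big)p_h^{n,i-1}-\frac\alpha\kappa w_h^{n,i-1}+\zeta_h^{n-1},\,q\Big)_0+\tau(g^n,q).
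\]
{\bf Step 2:} Compute the response $(\bm u_h^{n,i},\theta_h^{n,i},w_h^{n,i})$ to $p_h^{n,i}$ from \eqref{eq:s1}--\eqref{eq:s3}.

\medskip
Since $T_h$ is not self-adjoint, the usual analysis of the fixed-stress method does not apply. The iteration is nevertheless a contraction. Condition \eqref{eq:M} is not needed here.

\begin{theorem}\label{thm:iteration}
Let $\vartheta=\kappa_d/\kappa$. The errors $e^i=p_h^{n,i}-p_h^n$ satisfy
\[
\|e^i\|_0\le\frac{L\,\varrho}{L+\beta^{-1}}\,\|e^{i-1}\|_0,\qquad
\varrho=\max\big\{1-\eta^2\vartheta,\ \sqrt2\,(1-\vartheta)\big\}\le\max\Big\{1-\frac{\eta^2}3,\ \frac{2\sqrt2}3\Big\}<1 .
\]
\end{theorem}
\begin{proof}
We have $w_h^{n,i}-w_h^n=\alpha(T_h-I)e^i$. Subtracting \eqref{eq:s4} from Step~1 gives
\[
(\beta^{-1}+L)(e^i,q)_0+\tau a_p(e^i,q)=L\big((I-\vartheta T_h)e^{i-1},q\big)_0 .
\]
Taking $q=e^i$, we see that it suffices to prove $\|I-\vartheta T_h\|\le\varrho$. Write
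\[
I-\vartheta T_h=(1-\vartheta)(I-P_h)+P_hY,\qquad Y=I-\kappa_dS_h .
\]
By \eqref{eq:S}, $0\le Y\le\varrho I$, and therefore $\|Y-\frac\varrho2I\|\le\frac\varrho2$. Let $\|q\|_0=1$ and $x=\|P_hq\|_0$. Then $\|P_hYq\|_0\le\frac\varrho2(1+x)$. By orthogonality and the bound $(1-\vartheta)^2\le\varrho^2/2$,
\[
\|(I-\vartheta T_h)q\|_0^2\le\varrho^2\Big(\frac{1-x^2}2+\frac{(1+x)^2}4\Big)=\varrho^2\Big(1-\frac{(1-x)^2}4\Big)\le\varrho^2 .
\]
The bound on $\varrho$ follows from $\vartheta\ge1/3$.
\end{proof}

\begin{remark}\label{rem:confined}
Suppose that the body is confined, with $\Gamma_t=\Gamma_n=\emptyset$ and $\Gamma_c\ne\emptyset$, as in the analysis of \cite{source}. Then constants belong to $\HH$ and to the kernel of $\Sigma_h$. The operator $T_h$ annihilates constants and leaves the functions of zero mean invariant. The bounds for $\Sigma_h$, $S_h$ and $T_h$ hold on the latter subspace, which also contains the residual $\delta$ of Lemma~\ref{lem:response}. Since $\Gamma_d\neq\emptyset$, the scheme is still uniquely solvable, and Theorem~\ref{thm:dmp} holds unchanged. If $\beta<\infty$, then $(\Sh q,q)_0\ge\beta^{-1}\|q\|_0^2$. The remaining theorems then hold with constants that depend also on $\beta\alpha^2/\kappa$, and with $\varrho=1$ in Theorem~\ref{thm:iteration}.
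\end{remark}

\section{Conclusions}\label{sec:conclusions}

The one-dimensional monotonicity of the stabilized P1-P1 and MINI schemes does not extend to two or three dimensions. No choice of the stabilization parameter or of a fixed stencil restores it. What these schemes lose is the harmonicity of $(\lambda+2\mu)\ddiv\bm u-\alpha p$. Imposing it costs one sparse solve with a parameter-independent matrix in each coupling iteration. The resulting linear scheme reproduces the maximum principles of Biot's model exactly, and it is stable, accurate and iteratively solvable uniformly in the parameters.

Two questions remain open. On clamped and traction boundaries, the pressure bound of Theorem~\ref{thm:dmp} involves the computed boundary values of $w_h$. We have not proved that these values converge pointwise, so Theorem~\ref{thm:overshoot} is an interior statement. Also, the elastic coefficients are assumed constant. For layered solids $w$ is only piecewise harmonic, which suggests using a broken version of $\HH$.

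\end{document}
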